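\documentclass[11pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\len}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[An elementary proof of the counting CLT]{An elementary proof of the central limit theorem for counting measures in coarse negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Gekhtman, Taylor and Tiozzo: for a nonelementary action on a hyperbolic space of a group with a thick geodesic combing, displacement and translation length satisfy a central limit theorem on the spheres of the Cayley graph. The proof includes the positivity of the drift and the criterion for zero variance. It uses no stationary measures, no ergodic theory and no limit theorem for random walks on groups.
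\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the central limit theorem (CLT) for counting measures of Gekhtman--Taylor--Tiozzo \cite{GTT} from textbook facts. These are the Perron--Frobenius theorem, the basic theory of finite Markov chains, the classical CLT, the first properties of the Wasserstein distance, and the north--south dynamics of a loxodromic isometry. Everything else is proved here.

\subsection*{Motivation}

Let a group act on a hyperbolic space, and pick an element uniformly from a large sphere in a Cayley graph. How far does it move a base point? Gaussian laws for questions of this kind were first obtained from symbolic codings and spectral or thermodynamic methods; see for instance Calegari--Fujiwara \cite{CF} and Cantrell \cite{Can}. Such methods need a regular observable, and displacement is not regular for a general action.

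Gekhtman, Taylor and Tiozzo overcame this by appealing to random walks. Their proof starts from the CLT for the Busemann cocycle of Benoist--Quint \cite{BQ} and Horbez \cite{Hor}. It carries this result to a Markov chain using skew products and the suspension theorem of Melbourne--T\"or\"ok \cite{MeT}, and it relies on the boundary theory of \cite{MT} and \cite{GTT2}. Related limit theorems for Markovian products are due to Furman--Kozma \cite{FK} and, with applications to counting in hyperbolic groups, to Cantrell--Sert \cite{CS}.

For random walks, Mathieu--Sisto \cite{MS} showed that a CLT follows from a \emph{deviation inequality}, that is, a uniform tail bound for Gromov products. The difficulty then lies in this inequality. For general actions, estimates of this type have been obtained from boundary theory and large deviations \cite{MT,Sun,BMSS}, or from the pivoting technique of Gou\"ezel \cite{Gou,Choi}. Our main simplification is a one-page proof of the deviation inequality which needs none of these and applies directly to Markov chains.

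\subsection*{Main results}

Let $G$ be a group with a finite generating set $S$. Write $\len g$ for word length and $S_n$ for the sphere of radius $n$. An isometric action of $G$ on a $\delta$-hyperbolic space $(X,d)$ is \emph{nonelementary} if $G$ contains two independent loxodromics. Let $\tau(g)$ be the translation length of $g$ on $X$, and let $\cN_\sigma$ be the centered normal law of variance $\sigma^2$, so that $\cN_0$ is the point mass at $0$. Thick geodesic combings are defined in Section \ref{S:graph}.

\begin{theorem}\label{T:main}
Suppose that $G$ has a thick geodesic combing for $S$ and a nonelementary action on a $\delta$-hyperbolic space $(X,d)$. Fix $o\in X$. There are $\ell>0$ and $\sigma\ge0$ with the following properties.
\begin{enumerate}
\item \textup{(Displacement)} For $g$ uniform in $S_n$, we have
\[
\frac{d(o,go)-n\ell}{\sqrt n}\longrightarrow\cN_\sigma\quad\text{in distribution.}
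\]
\item \textup{(Translation length)} For $g$ uniform in $S_n$, we have
\[
\frac{\tau(g)-n\ell}{\sqrt n}\longrightarrow\cN_\sigma\quad\text{in distribution.}
\]
\item \textup{(Zero variance)} $\sigma=0$ if and only if $d(o,go)-\ell\len g$ is bounded on $G$.
\end{enumerate}
\end{theorem}

Thus the proportion of $S_n$ on which either quotient lies in $[a,b]$ tends to $\cN_\sigma([a,b])$, with the usual proviso that $a,b\neq0$ when $\sigma=0$. The space $X$ need not be proper, separable or geodesic.

This contains \cite[Theorem 1.1]{GTT}, in which the combing is also assumed to be biautomatic. (We follow the numbering of the April 2020 arXiv version. We believe that the journal version removes biautomaticity too, possibly by a comparison like the one in Section \ref{S:unique}, and we claim no priority for either.) We will prove the more general Theorem \ref{T:general}, which allows graph structures that are not geodesic.

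\subsection*{Applications}

Thick geodesic combings exist for hyperbolic groups with any finite generating set, for groups hyperbolic relative to virtually abelian subgroups with suitable generating sets, and for right-angled Artin and Coxeter groups that are not products; see \cite[Lemma 8.1]{GTT}. The CLTs in \cite{GTT} for lengths of closed geodesics, intersection numbers, homomorphisms and hyperplane counts are consequences of Theorem \ref{T:main}. We refer to \cite[Section 8]{GTT} for those deductions.

\subsection*{From random walks to almost additivity}

As in \cite{CF,GTT}, we study the Markov chain of maximal entropy $(w_n)$ on each maximal component of the combing. The proof has five steps.

\begin{enumerate}
\item We show that the Gromov product $(y,w_no)_o$ has an exponential tail, uniformly in $y$ and $n$. A maximum principle brings the tail down to $1/3$, and a stopping time makes it exponential. The first argument is a finite-time form of the classical proof that stationary measures have no atoms. The second is modeled on the inequalities of Ottaviani and John--Nirenberg \cite{JN}; stopping on entry to a shadow also appears in \cite[Section 5]{MT}. The only geometric input is the standard Schottky property \cite{BMSS,Gou}.

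\item It follows that displacement at time $m+n$ is within bounded $L^2$ distance of a sum of independent copies of the displacements at times $m$ and $n$. This implies a CLT by the dyadic argument of Mathieu--Sisto \cite[Section 4]{MS}, which we shorten by phrasing it in the Wasserstein distance.

\item By thickness, each chain is dominated by every other one, as in \cite[Lemma 5.6]{GTT}. Gaussians that dominate each other are equal, so all components have the same drift and variance.

\item Apart from short initial and final segments, a typical path is one of these chains conditioned on its endpoint. This gives the counting CLT, without passing to a power of the transition matrix.

\item The zero variance criterion comes from a Doob martingale, a finite-time substitute for the centered cocycle of \cite{BQ}. For translation length we cut the path in half, as in \cite{MT,GTT2}.
\end{enumerate}

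\section{Background}

\subsection{Graph structures}\label{S:graph}

A \emph{graph structure} on $G$ is a finite directed graph $\Gamma$ with an initial vertex $v_0$ and with edges labeled by elements of $G$. A finite path $g$ has a length $\len g$ and an evaluation $\overline g\in G$, the product of its labels. Let $\Omega_n$ be the set of all paths of length $n$, and let $S_n\subseteq\Omega_n$ consist of those starting at $v_0$.

A \emph{component} is a strongly connected component of $\Gamma$. The spectral radius $\lambda$ of the adjacency matrix is the largest of the spectral radii of the components. The components attaining it, and their vertices, are called \emph{maximal}. As usual, we assume that every vertex can be reached from $v_0$. (In \cite{GTT} the vertex $v_0$ is taken to have a path to a maximal component, and then the unreachable vertices can be deleted without affecting any hypothesis.)

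\begin{definition}
The structure $\Gamma$ is \emph{thick} if there is a finite set $B\subseteq G$ such that, for each maximal vertex $v$, every element of $G$ has the form $b\,\overline l\,b'$ with $b,b'\in B$ and $l$ a loop at $v$. We take $B=B^{-1}$.

It is a \emph{geodesic combing} for $S$ if its labels lie in $S\cup S^{-1}$, the length of each path is the word length of its evaluation, and evaluation is a bijection from the paths starting at $v_0$ onto $G$.
\end{definition}

For a geodesic combing, $S_n$ is identified with the sphere of radius $n$. We will use only two features of such a combing.

\begin{definition}\label{D:controlled}
The structure $\Gamma$ is \emph{controlled} if
\begin{itemize}
\item[(a)] the number of paths with a given evaluation is bounded, and
\item[(b)] for each finite $B\subseteq G$ there is $K$ such that $\bigl|\len g-\len h\bigr|\le K$ for all paths $g,h$ with $\overline g\in B\,\overline h\,B$.
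\end{itemize}
\end{definition}

A geodesic combing is controlled. Indeed, (b) is the triangle inequality for word length. For (a), prefixing a fixed path from $v_0$ to a vertex $u$ shows that evaluation is injective on the paths starting at $u$.

\smallskip
\emph{From now on, $\Gamma$ is thick and controlled, and $G$ has a nonelementary action on $X$.} Since $G$ is infinite, thickness forces $\Gamma$ to contain a cycle, so $\lambda\geq1$. The letter $C$ denotes positive constants that depend only on $\Gamma$, the action and $o$, and may change from line to line.

\subsection{Gromov products}

Put $|g|:=d(o,go)$ for $g\in G$. If $g$ is a path, we write $go$, $g^{-1}o$, $|g|$ and $\tau(g)$ for the corresponding objects for $\overline g$. Let $L$ be the maximum of $|e|$ over all edges $e$.

The Gromov product $(x,y)_z:=\frac12\bigl(d(x,z)+d(y,z)-d(x,y)\bigr)$ is nonnegative and $1$-Lipschitz in each of its three variables. Expanding the definition gives, in any metric space,
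\begin{align}
|gh|&=|g|+|h|-2(g^{-1}o,ho)_o, \label{E:defect}\\
(go,gz)_o&=|g|-(g^{-1}o,z)_o, \label{E:flip}\\
(y,z)_o-(y,x)_o&=(y,z)_x-(o,z)_x. \label{E:increment}
\end{align}
Hyperbolicity means that $(x,y)_w\ge\min\{(x,z)_w,(z,y)_w\}-\delta$ for all $x,y,z,w$. We use it in the form
\begin{equation}\label{E:hyp}
(x,y)_o\le r\ \text{ and }\ (y,z)_o>r+\delta\quad\Longrightarrow\quad(x,z)_o\le r+\delta.
\end{equation}

The translation length is $\tau(g):=\lim_k|g^k|/k$. The following estimate is well known.

\begin{lemma}\label{L:tau}
For every $g\in G$ we have $|g|-2(go,g^{-1}o)_o-2\delta\le\tau(g)\le|g|$.
\end{lemma}

\begin{proof}
The upper bound is the triangle inequality. For the lower bound, put $s:=(go,g^{-1}o)_o$; we may assume $|g|>2s+2\delta$. We claim that $(go,g^{-k}o)_o\le s+\delta$ for all $k\ge1$. This is clear for $k=1$. If it holds for $k$, then \eqref{E:flip} gives $(g^{-1}o,g^{-k-1}o)_o\ge|g|-s-\delta>s+\delta$, so it holds for $k+1$ by \eqref{E:hyp}. Now \eqref{E:defect} gives $|g^{k+1}|\ge|g^k|+|g|-2s-2\delta$ for all $k\geq1$.
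\end{proof}

\subsection{Markov chains on maximal components}

The adjacency matrix of a maximal component has a positive right eigenvector $\rho$ with eigenvalue $\lambda$. Giving each edge $u\to u'$ of the component the probability $\rho_{u'}/(\lambda\rho_u)$ defines an irreducible Markov chain, the Parry chain \cite{Par}. Let $\PP_u$ be its law when started at $u$, let $w_n$ be the path formed by its first $n$ steps, and let $\xi_n$ be the endpoint of $w_n$. For a path $g$ of length $n$ from $u$ to $u'$ in the component,
\begin{equation}\label{E:parry}
\PP_u(w_n=g)=\lambda^{-n}\rho_{u'}/\rho_u.
\end{equation}
In particular, each loop of length $n$ has probability $\lambda^{-n}$. Also, at least $C^{-1}\lambda^n$ paths of length $n$ in the component start at $u$. Since $u$ can be reached from $v_0$, for all large $n$ we get
\begin{equation}\label{E:lower}
\#S_n\ge C^{-1}\lambda^n.
\end{equation}

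\section{A deviation inequality for Markov chains}

\subsection{Schottky loops}

\begin{lemma}\label{L:schottky}
There is $R\geq 0$ such that each maximal vertex $v$ has seven loops $a_1,\dots,a_7$ with the following property: for all $y,z\in X$, at most two indices $i$ satisfy $(y,a_iz)_o>R$.
\end{lemma}

\begin{proof}
Let $f,h\in G$ be independent loxodromics. Large powers of $f$ move both fixed points of $h$ close to the attracting fixed point of $f$ (see \cite[Chapter 6]{DSU}). So for large $m$ the conjugates $f^{jm}hf^{-jm}$, $j\ge1$, are pairwise independent. Take $N:=6(\#B)^2+1$ of them, say $f_1,\dots,f_N$. By independence there is $r$ with $(f_i^ko,f_j^ko)_o\le r$ for all $i\ne j$ and $k\in\mathbb Z$. Put $s_i:=f_i^k$, with $k$ so large that $|s_i|>2r+3\delta$ for all $i$.

Let $y,z\in X$. By \eqref{E:hyp}, at most one index has $(y,s_io)_o>r+\delta$, and at most one has $(z,s_i^{-1}o)_o>r+\delta$. For every other index, \eqref{E:flip} gives $(s_io,s_iz)_o>r+2\delta$, and hence $(y,s_iz)_o\le r+2\delta$ by \eqref{E:hyp}.

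By thickness, $s_i=b_i\,\overline{a_i}\,b_i'$ with $b_i,b_i'\in B$ and $a_i$ a loop at $v$. Seven of the indices share the same pair $(b,b')$, and for these
\[
(y,a_iz)_o=(by,s_ib'^{-1}z)_{bo}\le(by,s_ib'^{-1}z)_o+|b|.
\]
The previous paragraph, applied to $by$ and $b'^{-1}z$, shows that $R:=r+2\delta+\max_{b\in B}|b|$ works.
\end{proof}

We fix these loops at every maximal vertex and call them \emph{Schottky loops}.

\subsection{Decay of Gromov products}

Define
\[
p(t):=\sup\,\PP_v\bigl((y,w_no)_o>t\bigr),
\]
the supremum being over all maximal vertices $v$, all $y\in X$ and all $n\ge0$. Since $G$ acts by isometries, the Markov property gives
\begin{equation}\label{E:markov}
\PP_v\bigl((y,w_no)_{w_ko}>t\bigm|w_k\bigr)\le p(t)\qquad(y\in X,\ 0\le k\le n).
\end{equation}

\begin{lemma}\label{L:third}
There is $T>0$ with $p(T)\le1/3$.
\end{lemma}

\begin{proof}
Suppose that $p(t)>1/3$ for all $t>0$. Let $J$ be the largest length, and $\epsilon>0$ the smallest probability, of a Schottky loop. Fix $v,y,n$ and $t>R$. At most two of the seven events $\{(y,a_iw_no)_o>R\}$ can occur together. So some Schottky loop $a$ at $v$ satisfies
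\[
\PP_v\bigl((y,aw_no)_o>R\bigr)\le2/7.
\]

Put $j:=\len a$, and consider the probability of $\{(y,w_{j+n}o)_o>t+JL\}$ given $w_j$. It is always at most $p(t)$, by \eqref{E:markov} and $|w_j|\le JL$. When $w_j=a$ the chain is back at $v$, so it is at most $2/7$. As $d(w_no,w_{j+n}o)\le JL$, we obtain
\[
\PP_v\bigl((y,w_no)_o>t+2JL\bigr)\le p(t)-\PP_v(w_j=a)\Bigl(p(t)-\frac27\Bigr)\le p(t)-\frac{\epsilon}{21}.
\]
Hence $p(t+2JL)\le p(t)-\epsilon/21$ for all $t>R$. This is impossible for a function with values in $[0,1]$.
\end{proof}

\begin{proposition}[Deviation inequality]\label{P:dev}
For all $t$ we have $p(t)\le2^{1-t/(L+2T)}$.
\end{proposition}

\begin{proof}
Fix $v,y,n$ and put $\phi_k:=(y,w_ko)_o$. Then $\phi_0=0$ and $|\phi_{k+1}-\phi_k|\le L$. By \eqref{E:increment}, for $k\le n$,
\[
\phi_n-\phi_k=(y,w_no)_{w_ko}-(o,w_no)_{w_ko}.
\]
Both products on the right are nonnegative. By \eqref{E:markov}, each of the events $\{\phi_n>\phi_k+T\}$ and $\{\phi_n<\phi_k-T\}$ therefore has probability at most $1/3$ given $w_k$.

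For $t\ge0$, let $E$ be the event that $\phi_k>t$ for some $k\le n$. At the first such $k$ we have $t<\phi_k\le t+L$. Conditioning on the path up to this time gives
\[
\PP_v(\phi_n>t+L+T)\le\tfrac13\,\PP_v(E)\qquad\text{and}\qquad\PP_v(\phi_n>t-T)\ge\tfrac23\,\PP_v(E).
\]
So $\PP_v(\phi_n>s+L+2T)\le\frac12\PP_v(\phi_n>s)$ for all $s\ge0$, and the bound follows by iteration.
\end{proof}

\section{CLT for Markov chains of maximal components}

\subsection{Almost additive sequences}

For laws $\alpha,\beta$ on $\R$ with finite second moment, the Wasserstein distance $W(\alpha,\beta)$ is the infimum of $(\EE(U-V)^2)^{1/2}$ over all pairs of random variables with $U\sim\alpha$ and $V\sim\beta$. It is a metric, and convergence for $W$ is equivalent to weak convergence together with convergence of second moments \cite[Section 8]{BF}. In particular, the classical CLT holds for $W$. If $\alpha,\alpha',\beta,\beta'$ have mean zero, then taking independent couplings shows that
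\begin{equation}\label{E:conv}
W(\alpha*\beta,\alpha'*\beta')^2\le W(\alpha,\alpha')^2+W(\beta,\beta')^2.
\end{equation}

The next lemma is a version of \cite[Lemma 3.4, Theorems 4.1 and 4.2]{MS}.

\begin{lemma}\label{L:additive}
Let $Z_n$, $n\ge0$, be square integrable random variables whose laws $\nu_n$ satisfy $W(\nu_{m+n},\nu_m*\nu_n)\le A$ for all $m,n$. Then there are $\ell\in\R$ and $\sigma\ge0$ such that
\[
|\EE Z_n-n\ell|\le A,\qquad\frac{\Var Z_n}{n}\to\sigma^2,\qquad\frac{Z_n-n\ell}{\sqrt n}\longrightarrow\cN_\sigma.
\]
\end{lemma}

\begin{proof}
We have $|\EE Z_{m+n}-\EE Z_m-\EE Z_n|\le A$. So both sequences $A\pm\EE Z_n$ are subadditive, and Fekete's lemma gives $\ell$ with $|\EE Z_n-n\ell|\le A$.

Let $\mu_n$ be the law of $Z_n-\EE Z_n$. Centering does not increase an $L^2$ norm, so $W(\mu_{m+n},\mu_m*\mu_n)\le A$. Fix $k\geq1$, and let $e_j$ be the maximum of $W(\mu_{rk},\mu_k^{*r})$ over $1\le r\le2^j$. Then $e_0=0$. Any $r$ with $2\le r\le2^{j+1}$ is a sum of two integers in $[1,2^j]$, so \eqref{E:conv} gives $e_{j+1}\le A+\sqrt2\,e_j$. Hence $e_j\le A\,2^{j/2}/(\sqrt2-1)$, and therefore
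\[
W(\mu_{rk},\mu_k^{*r})\le4A\sqrt r\qquad(r\ge1).
\]

Write $n=rk+s$ with $0\le s<k$. The distance $W(\mu_n,\mu_{rk})\le A+(\Var Z_s)^{1/2}$ stays bounded as $n\to\infty$. Let $\hat\mu_n$ be the law of $(Z_n-\EE Z_n)/\sqrt n$, and put $\sigma_k:=(\Var Z_k/k)^{1/2}$. Dividing by $\sqrt n$ and applying the classical CLT to $\mu_k^{*r}$, we find
\begin{equation}\label{E:approx}
\limsup_{n\to\infty}W(\hat\mu_n,\cN_{\sigma_k})\le4A/\sqrt k.
\end{equation}
It follows that $|\sigma_k-\sigma_{k'}|\le W(\cN_{\sigma_k},\cN_{\sigma_{k'}})\le4A/\sqrt k+4A/\sqrt{k'}$. So $\sigma_k$ has a limit $\sigma$, and letting $k\to\infty$ in \eqref{E:approx} gives $\hat\mu_n\to\cN_\sigma$.
\end{proof}

\subsection{The CLT for the Markov chain}

\begin{theorem}\label{T:markov}
For each maximal vertex $v$ there are $\ell_v,\sigma_v\ge0$ such that, under $\PP_v$,
\[
\bigl|\EE_v|w_n|-n\ell_v\bigr|\le C,\qquad\frac{\Var|w_n|}{n}\to\sigma_v^2,\qquad\frac{|w_n|-n\ell_v}{\sqrt n}\longrightarrow\cN_{\sigma_v}.
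\]
\end{theorem}

\begin{proof}
Fix $m,n$, and let $\theta\ge0$ be the least integer with $\xi_{m+\theta}=v$. The chain is finite and irreducible, so $\EE_v\theta^2\le C$. Let $w'$ be the path formed by the $n$ steps after time $m+\theta$. By the strong Markov property, $w'$ has the law of $w_n$ and is independent of $w_{m+\theta}$, hence of $w_m$. Apply \eqref{E:defect} to $w_{m+\theta+n}=w_{m+\theta}w'$. Since $\theta$ steps change the displacement by at most $L\theta$, we get
\[
\bigl|\,|w_{m+n}|-|w_m|-|w'|\,\bigr|\le2L\theta+2(w_{m+\theta}^{-1}o,w'o)_o.
\]
By independence and Proposition \ref{P:dev}, the right side has $L^2$ norm at most $C$. So Lemma \ref{L:additive} applies to $Z_n=|w_n|$, and $\ell_v\ge0$ because $Z_n\ge0$.
\end{proof}

\section{Uniqueness of drift and variance}\label{S:unique}

Thickness allows any one of the chains to bound the number of all paths in $\Gamma$.

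\begin{lemma}\label{L:compare}
There is a finite set $F\subseteq G$ such that, for all maximal vertices $v$, all $n$ and all $E\subseteq G$,
\[
\#\{g\in\Omega_n:\overline g\in E\}\le C\lambda^n\,\PP_v(\overline{w_n}\in FEF).
\]
In particular, $\#\Omega_n\le C\lambda^n$.
\end{lemma}

\begin{proof}
For each path $g$ counted on the left, choose a loop $l$ at $v$ with $\overline g\in B\,\overline l\,B$. Then $\overline l\in BEB$. By Definition \ref{D:controlled}, we have $\bigl|\len l-n\bigr|\le K$, and each $l$ is chosen at most $C$ times. A loop of length $k$ has probability $\lambda^{-k}$, so the left side is at most
\[
C\sum_{k\geq0,\ |k-n|\le K}\lambda^k\,\PP_v(\overline{w_k}\in BEB).
\]
Let $D$ be the set of products of at most $K$ labels and inverses of labels, including the empty product. For each $k$ in the sum, $\overline{w_n}\in\overline{w_k}D$. So we may take $F:=BD$.
\end{proof}

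\begin{corollary}\label{C:unique}
The constants $\ell_v$ and $\sigma_v$ do not depend on the maximal vertex $v$.
\end{corollary}

\begin{proof}
Let $u,v$ be maximal. By \eqref{E:parry} and Lemma \ref{L:compare}, for all $s\in\R$,
\[
\PP_u(|w_n|>s)\le C\lambda^{-n}\,\#\{g\in\Omega_n:|g|>s\}\le C\,\PP_v(|w_n|>s-C).
\]
If $\ell_u>\ell_v$, then for $s=n(\ell_u+\ell_v)/2$ the left side tends to $1$ and the right side to $0$. So $\ell_u\le\ell_v$, and by symmetry $\ell_u=\ell_v$. Taking $s=n\ell_v+t\sqrt n$ and letting $n\to\infty$ now gives
\[
\cN_{\sigma_u}\bigl((t,\infty)\bigr)\le C\,\cN_{\sigma_v}\bigl((t,\infty)\bigr)\qquad\text{for all }t>0.
\]
Letting $t\to\infty$ shows that $\sigma_u\le\sigma_v$, and again equality holds by symmetry.
\end{proof}

We call the common values $\ell$ and $\sigma$, and for a path $g$ we put
\[
Y(g):=|g|-\ell\len g.
\]
Adding or removing $j$ edges at the ends of $g$ changes $Y(g)$ by at most $(L+\ell)j$.

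\section{The CLT for displacement and translation length}

We can now state the general result.

\begin{theorem}\label{T:general}
Let $\Gamma$ be a thick, controlled graph structure on a group $G$ with a nonelementary action on a $\delta$-hyperbolic space, and let $g$ be uniform in $S_n$. Then $\ell>0$, and
\begin{enumerate}
\item $(|g|-n\ell)/\sqrt n\longrightarrow\cN_\sigma$;
\item $(\tau(g)-n\ell)/\sqrt n\longrightarrow\cN_\sigma$;
\item $\sigma=0$ if and only if $Y$ is bounded on the set of all paths in $\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{A CLT for displacement}

\begin{lemma}\label{L:bridge}
Let $u,u'$ lie in the same maximal component, and let $g$ be uniform among the paths of length $m$ from $u$ to $u'$. Then $Y(g)/\sqrt m\longrightarrow\cN_\sigma$ as $m\to\infty$ through the lengths of such paths.
\end{lemma}

\begin{proof}
By \eqref{E:parry}, $g$ has the law of $w_m$ under $\PP_u(\,\cdot\mid\xi_m=u')$. Put $j:=\lfloor m^{1/4}\rfloor$. The conditioned law of $w_{m-j}$ has density
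\[
\frac{\PP_{x}(\xi_j=u')}{\PP_u(\xi_m=u')},\qquad x=\xi_{m-j},
\]
with respect to its unconditioned law. Let $\kappa$ be the period of the chain and $\pi$ its stationary distribution. All paths from $u$ to $u'$ have length $m$ modulo $\kappa$, so all paths from $x$ to $u'$ have length $j$ modulo $\kappa$. By the convergence theorem for irreducible finite chains \cite[Section 1.8]{Nor}, the numerator and the denominator both tend to $\kappa\pi(u')>0$. Thus the density tends to $1$ uniformly, and $Y(w_{m-j})/\sqrt m\longrightarrow\cN_\sigma$ under the conditioned law, by Theorem \ref{T:markov}. Finally, $|Y(w_m)-Y(w_{m-j})|\le(L+\ell)j=o(\sqrt m)$.
\end{proof}

\begin{lemma}\label{L:disjoint}
No path joins two different maximal components.
\end{lemma}

\begin{proof}
Suppose that a path $c$ joins maximal vertices $u$ and $u'$ in different components. Consider the paths $l\,c\,h$ of length $n+\len c$, where $l$ is a loop at $u$ of some length $k\le n$ and $h$ starts at $u'$. They are distinct, since $k$ is determined by the time at which the path leaves the component of $u$. By \eqref{E:parry}, their number is at least $C^{-1}\lambda^n\sum_{k\le n}\PP_u(\xi_k=u)$. The chain is recurrent, so the sum is unbounded in $n$. This contradicts the bound on $\#\Omega_{n+\len c}$ in Lemma \ref{L:compare}.
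\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}(1)]
Deleting the maximal vertices lowers the spectral radius. So for some $\lambda_0<\lambda$, at most $C\lambda_0^j$ paths of length $j$ avoid these vertices. Call $g\in S_n$ \emph{good} if its initial and final segments of length $j$ both contain a maximal vertex. By Lemma \ref{L:compare} and \eqref{E:lower}, for $n$ large the proportion of paths in $S_n$ that are not good is at most $C(\lambda_0/\lambda)^j$.

Fix $j$. Cut a good path at its first and last visits to a maximal vertex, and write it as $g=g_0g_1g_2$. There are finitely many possible pairs $(g_0,g_2)$, as both have length at most $j$. The pair determines the endpoints of $g_1$, and these lie in the same maximal component by Lemma \ref{L:disjoint}. Given the pair, $g_1$ is uniform among all paths of length $n-\len{g_0}-\len{g_2}$ with these endpoints. Moreover $|Y(g)-Y(g_1)|\le2j(L+\ell)$. By Lemma \ref{L:bridge}, $Y(g)/\sqrt n\longrightarrow\cN_\sigma$ for $g$ uniform among the good paths. Since $j$ is arbitrary, (1) follows.
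\end{proof}

\subsection{Zero variance}

\begin{proof}[Proof of Theorem \ref{T:general}(3)]
If $Y$ is bounded, then clearly $\sigma=0$. Suppose that $Y$ is unbounded. Fix a maximal vertex $v$ and an integer $n$, and consider the martingale
\[
M_k:=\EE_v\bigl[Y(w_n)\bigm|w_k\bigr],\qquad0\le k\le n.
\]
Writing $w_n=w_kw'$, we have $Y(w_n)=Y(w_k)+Y(w')-2(w_k^{-1}o,w'o)_o$ by \eqref{E:defect}. Given $w_k$, the last two terms have bounded expectation, by Theorem \ref{T:markov}, Corollary \ref{C:unique} and Proposition \ref{P:dev}. So there is $A$, independent of $k$ and $n$, with
\begin{equation}\label{E:close}
|M_k-Y(w_k)|\le A.
\end{equation}

Let $u$ be a maximal vertex. By thickness and Definition \ref{D:controlled}(b), every value of $Y$ is within $C$ of its value on some loop at $u$. Hence we can choose a loop $l_u$ at $u$ such that $|Y(al_u)|\ge2A+2R+1$ for each Schottky loop $a$ at $u$. Let $j\ge1$ be the largest length, and $\epsilon>0$ the smallest probability, of these finitely many loops $al_u$. Neither depends on $n$.

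Let $k+j\le n$ and condition on $w_k=w$, a path ending at some vertex $u$. By Lemma \ref{L:schottky}, some Schottky loop $a$ at $u$ has $(w^{-1}o,al_uo)_o\le R$. Then \eqref{E:defect} gives $|Y(wal_u)-Y(w)|\ge2A+1$. Put $i:=\len{al_u}\le j$. With conditional probability at least $\epsilon$ the chain next follows $al_u$, and in that case $|M_{k+i}-M_k|\ge1$ by \eqref{E:close}. Since martingale increments are orthogonal,
\[
\EE_v\bigl[(M_{k+j}-M_k)^2\bigm|w_k=w\bigr]\ge\EE_v\bigl[(M_{k+i}-M_k)^2\bigm|w_k=w\bigr]\ge\epsilon.
\]
Taking expectations and summing over $k=0,j,2j,\dots$ gives $\Var|w_n|=\Var M_n\ge\epsilon\lfloor n/j\rfloor$. By Theorem \ref{T:markov}, $\sigma^2\ge\epsilon/j>0$.
\end{proof}

\begin{proof}[Proof that $\ell>0$]
Suppose that $\ell=0$, so that $Y(g)=|g|$. The orbit $Go$ is unbounded, so by thickness $Y$ is unbounded, and $\sigma>0$ by (3). But the nonnegative variables $|w_n|/\sqrt n$ cannot converge to a nondegenerate centered Gaussian.
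\end{proof}

\subsection{A CLT for translation length}

\begin{proof}[Proof of Theorem \ref{T:general}(2)]
By (1), it is enough to show that $|g|-\tau(g)$ is bounded in probability. If $f,f'\in F$ and $h\in G$, then $(fy,fhf'o)_o\ge(y,ho)_o-C$. So Lemma \ref{L:compare} and Proposition \ref{P:dev} give, for all $y\in X$, $m\geq 0$ and $t\ge0$,
\begin{equation}\label{E:count-dev}
\#\{h\in\Omega_m:(y,ho)_o>t\}\le C\lambda^me^{-t/C}.
\end{equation}
Since $\ell>0$, Lemma \ref{L:compare} and Theorem \ref{T:markov} also give, for fixed $t$,
\begin{equation}\label{E:escape}
\#\{h\in\Omega_m:|h|\le2t+2\delta\}=o(\lambda^m).
\end{equation}

Write $g\in S_n$ as $g=g_1g_2$ with $\len{g_1}=\lfloor n/2\rfloor$. Apply \eqref{E:count-dev} and \eqref{E:escape} to each half while holding the other half fixed, and use $\#\Omega_m\le C\lambda^m$ and \eqref{E:lower}. We find that, outside a proportion $Ce^{-t/C}+o(1)$ of $S_n$,
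\[
(g_1^{-1}o,g_2o)_o\le t,\qquad(g_2^{-1}o,g_1o)_o\le t,\qquad|g_1|,|g_2|>2t+2\delta.
\]
For such $g$, identity \eqref{E:flip} and the first inequality show that $(g_1o,go)_o$ and $(g_2^{-1}o,g^{-1}o)_o$ both exceed $t+2\delta$. Starting from the second inequality, two applications of \eqref{E:hyp} give $(g_2^{-1}o,go)_o\le t+\delta$ and then $(go,g^{-1}o)_o\le t+2\delta$. By Lemma \ref{L:tau}, $0\le|g|-\tau(g)\le2t+6\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A geodesic combing is controlled, it identifies $S_n$ with the sphere of radius $n$, and the length of each path is the word length of its evaluation. So Theorem \ref{T:general} gives all the assertions.
\end{proof}

\begin{remark}
Theorems 7.3 and 7.4 of \cite{GTT} concern thick structures that are \emph{biautomatic}: whenever $\overline g=b\,\overline h\,b'$ with $b,b'$ in a given finite set, the path $g$ and the $b$-translate of $h$ synchronously fellow travel in $G$. Such a structure is controlled as soon as it satisfies Definition \ref{D:controlled}(a). Indeed, once the shorter path has ended, the remaining prefixes of the longer one evaluate into a ball of bounded radius, and (a) bounds their number.

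The standing assumption in \cite{GTT} is only that each element is represented by finitely many paths, but some uniform hypothesis such as (a) is needed. To see this, let $G$ be free on $x,y$, and join $v_0$ to every vertex in two copies of the four-vertex graph that spells reduced words. Double the edges labeled $x^{\pm1}$ in the first copy and those labeled $y^{\pm1}$ in the second. This structure is thick and biautomatic, and each copy carries half of $S_n$. The typical frequency of $y^{\pm1}$ is some $\beta<1/2$ in the first copy and $1-\beta$ in the second. On the Cayley tree with $x$-edges of length $1$ and $y$-edges of length $2$, the two drifts are $1+\beta\ne2-\beta$, so there is no CLT. This issue does not arise for combings.
\end{remark}

\begin{thebibliography}{BMSS}

\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, \emph{Central limit theorem on hyperbolic groups}, Izv. Math. \textbf{80} (2016), 3--23.

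\bibitem[BF]{BF} P. J. Bickel and D. A. Freedman, \emph{Some asymptotic theory for the bootstrap}, Ann. Statist. \textbf{9} (1981), 1196--1217.

\bibitem[BMSS]{BMSS} A. Boulanger, P. Mathieu, C. Sert and A. Sisto, \emph{Large deviations for random walks on Gromov-hyperbolic spaces}, arXiv:2008.02709.

\bibitem[CF]{CF} D. Calegari and K. Fujiwara, \emph{Combable functions, quasimorphisms, and the central limit theorem}, Ergodic Theory Dynam. Systems \textbf{30} (2010), 1343--1369.

\bibitem[Can]{Can} S. Cantrell, \emph{Statistical limit laws for hyperbolic groups}, arXiv:1905.08147.

\bibitem[CS]{CS} S. Cantrell and C. Sert, \emph{Counting and boundary limit theorems for representations of Gromov-hyperbolic groups}, arXiv:2201.00737.

\bibitem[Cho]{Choi} I. Choi, \emph{Random walks and contracting elements I: Deviation inequality and limit laws}, arXiv:2207.06597.

\bibitem[DSU]{DSU} T. Das, D. Simmons and M. Urba\'nski, \emph{Geometry and dynamics in Gromov hyperbolic metric spaces}, Math. Surveys Monogr. 218, Amer. Math. Soc., 2017.

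\bibitem[FK]{FK} A. Furman and R. T. Kozma, \emph{Central limit theorem for cocycles over hyperbolic systems}, arXiv:2106.15564.

\bibitem[GTT]{GTT} I. Gekhtman, S. J. Taylor and G. Tiozzo, \emph{Central limit theorems for counting measures in coarse negative curvature}, Compos. Math. \textbf{158} (2022), 1980--2013; arXiv:2004.13084.

\bibitem[GTT2]{GTT2} I. Gekhtman, S. J. Taylor and G. Tiozzo, \emph{Counting problems in graph products and relatively hyperbolic groups}, Israel J. Math. \textbf{237} (2020), 311--371.

\bibitem[Gou]{Gou} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, arXiv:2102.01408.

\bibitem[Hor]{Hor} C. Horbez, \emph{Central limit theorems for mapping class groups and $\mathrm{Out}(F_N)$}, Geom. Topol. \textbf{22} (2018), 105--156.

\bibitem[JN]{JN} F. John and L. Nirenberg, \emph{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. \textbf{14} (1961), 415--426.

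\bibitem[MT]{MT} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. \textbf{742} (2018), 187--239.

\bibitem[MS]{MS} P. Mathieu and A. Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J. \textbf{169} (2020), 961--1036; arXiv:1411.7865.

\bibitem[MeT]{MeT} I. Melbourne and A. T\"or\"ok, \emph{Statistical limit theorems for suspension flows}, Israel J. Math. \textbf{144} (2004), 191--209.

\bibitem[Nor]{Nor} J. R. Norris, \emph{Markov chains}, Cambridge Univ. Press, 1997.

\bibitem[Par]{Par} W. Parry, \emph{Intrinsic Markov chains}, Trans. Amer. Math. Soc. \textbf{112} (1964), 55--66.

\bibitem[Sun]{Sun} M. Sunderland, \emph{Linear progress with exponential decay in weakly hyperbolic groups}, arXiv:1710.05107.

\end{thebibliography}

\end{document}
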